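\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pf}{Pf}

\title{Signature Matrices by Gaussian Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Am\'endola, Friz and Sturmfels determined the variety of signature matrices of
paths with $m$ linear segments, or of degree $m$, along with its dimension and
its prime ideal. We give a short proof of their theorem. It rests on a
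factorization of Cholesky type, in which each step of Gaussian elimination
removes one segment from a path. No classification of matrix pencils, no
Gr\"obner basis and no theorem on pfaffian ideals is needed.
\end{abstract}

\section{Introduction}

Let $\gamma:[0,1]\to\RR^d$ be a piecewise $C^1$ path that starts at the origin.
Its \emph{signature matrix} $S=(\sigma_{ij})$ has the entries
\[
\sigma_{ij}\,=\,\int_0^1\gamma_i(t)\,\gamma_j'(t)\,{\rm d}t .
\]
This matrix is the second level of Chen's signature \cite{Chen}. Integration by
parts gives $S+S^T=vv^T$, where $v=\gamma(1)$. Further equations appear when
$\gamma$ is piecewise linear with few segments, or polynomial of low degree.

These equations were found by Am\'endola, Friz and Sturmfels, in the article
\cite{AFS} that introduced signature varieties. Their main theorem on signature
matrices is \cite[Theorem 3.4]{AFS}. It says that the two families of paths
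have the same variety, it describes that variety by rank conditions, and it
gives the dimension and the prime ideal. We reprove all of this, together with
the sharper statement over $\RR$ in \cite[Theorem 3.3]{AFS}. Tensors of higher
order are not considered here.

The proof in \cite{AFS} draws on several sources. The two families are compared
by an induction that solves a quadratic equation at each step, with Cauchy's
determinant ensuring that the roots are real. The rank conditions come from the
normal forms of symmetric/skew-symmetric pencils and their degenerations. For
odd $m$, the ideal is obtained from the primality of pfaffian ideals. For even
$m$, the argument appeals to a lexicographic Gr\"obner basis, which is not
written out. Later work on signature matrices \cite{ALS,AS,LS} also relies on
normal forms under congruence, such as those in \cite{HS}. Closest to us is
\cite[\S 5.1]{ALS}, where the equality of the two varieties is extended to
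splines, and \cite{AFS} is quoted for the description of the common variety.
In another direction, Lotter and Prei{\ss} \cite{LP} determine the linear
relations, in every level, among signatures of paths with $m$ segments.

Section \ref{sec:statement} sets up notation and states the theorem. In
Section~\ref{sec:triangular} we show that a general signature matrix comes from
a path whose steps form a triangular matrix (Lemma~\ref{lem:chol}). This
settles the comparison of the two families. Section \ref{sec:pfaffians} finds
all relations that involve both $v$ and $S$ (Proposition \ref{prop:ideal}). In
Section \ref{sec:proof} we eliminate $v$ and read off the ideal, the rank
conditions and the dimension.

Our point is that the one factorization in Lemma \ref{lem:chol} drives every
part of the theorem. Beyond basic linear algebra and algebraic geometry, we use
only the textbook fact that polynomial representations of ${\rm GL}(d,\CC)$ are
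generated by highest weight vectors. The individual techniques are classical,
and we credit them where they are used.

\section{From Paths to Matrices}\label{sec:statement}

A matrix $X\in\RR^{d\times m}$ encodes two paths. The first is piecewise
linear, and its steps are the columns $X_1,\ldots,X_m$. The second is the
polynomial path $t\mapsto X\cdot(t,t^2,\ldots,t^m)^T$. By direct integration,
their signature matrices are
\begin{equation}\label{eq:cores}
XA_mX^T\,=\,\frac12\sum_{a}X_aX_a^T+\sum_{a<b}X_aX_b^T
\qquad\text{and}\qquad XB_mX^T .
\end{equation}
Here $A_m$ is the upper triangular $m\times m$ matrix with $\frac12$ on the
diagonal and $1$ above it, and $B_m=\bigl(\frac{j}{i+j}\bigr)_{1\le i,j\le m}$.
If $\one$ denotes the all-ones vector then $A_m+A_m^T=B_m+B_m^T=\one\one^T$.

We write $S=P+Q$ with $P=(p_{ij})$ symmetric and $Q=(q_{ij})$ skew-symmetric.
Let $\mathcal{M}_{d,m}$ be the Zariski closure, in the complex projective space
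$\PP^{d^2-1}$, of the nonzero matrices $XA_mX^T$ with $X\in\RR^{d\times m}$.
Its ideal in $\QQ[P,Q]$ is denoted by $M_{d,m}$.

\begin{theorem}[{\cite[Theorems 3.3 and 3.4]{AFS}}]\label{thm:main}
Let $d$ and $m$ be positive integers.
\begin{enumerate}
\item[(a)] Paths in $\RR^d$ with $m$ linear segments and polynomial paths in
$\RR^d$ of degree at most $m$ have the same set of signature matrices. Hence
both families have the variety $\mathcal{M}_{d,m}$.
\item[(b)] The ideal $M_{d,m}$ is prime. For odd $m$, it is generated by the
$2$-minors of $P$ and the $(m+1)$-pfaffians of $Q$. For even $m$, it is
generated by the $2$-minors of $P$, the $(m+2)$-pfaffians of $Q$, and the
entries of $P\cdot C_m(Q)$.
\item[(c)] The variety $\mathcal{M}_{d,m}$ is irreducible, and it is cut out by
the conditions $\rank P\le1$ and $\rank\,[\,P\ Q\,]\le m$. In particular,
$\mathcal{M}_{d,1}\subset\mathcal{M}_{d,2}\subset\cdots\subset
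\mathcal{M}_{d,d}=\mathcal{M}_{d,d+1}=\cdots$.
\item[(d)] If $m\le d$ then $\dim\mathcal{M}_{d,m}=md-\binom m2-1$.
\end{enumerate}
\end{theorem}

The \emph{$k$-pfaffians} are the pfaffians $\Pf(Q_T)$ of the principal
$k\times k$ submatrices of $Q$. For even $m$, the \emph{circuit matrix}
$C_m(Q)$ has $d$ rows, and one column for each subset
$T=\{t_0<t_1<\cdots<t_m\}$ of $\{1,\ldots,d\}$. That column has the entry
$(-1)^s\Pf(Q_{T\setminus\{t_s\}})$ in row $t_s$, and zeros in the rows outside
$T$.

\section{Triangular Paths}\label{sec:triangular}

It is convenient to record the endpoint of a path next to its signature matrix.
We set
\[
\mathcal{G}\,=\,\bigl\{(v,S)\in\CC^d\times\CC^{d\times d}:S+S^T=vv^T\bigr\},
\qquad
\varphi_m:\CC^{d\times m}\to\mathcal{G},\ \ X\mapsto(X\one,\,XA_mX^T).
\]
Since $S=\frac12vv^T+Q$ on $\mathcal{G}$, this is an affine space with
coordinates $v_i$ and $q_{ij}$ for $i<j$.

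We call a $d\times m$ matrix $X$ \emph{triangular} if $x_{ij}=0$ for $i<j$. Let
$\Delta_k$ denote the leading principal minor of size $k$. For triangular $X$
and $k\le m\le d$, the upper left $k\times k$ block of $XA_mX^T$ equals
$ZA_kZ^T$, where $Z$ is the upper left $k\times k$ block of $X$. Therefore
\begin{equation}\label{eq:minors}
\Delta_k(XA_mX^T)\,=\,2^{-k}\,(x_{11}x_{22}\cdots x_{kk})^2 .
\end{equation}

\begin{lemma}\label{lem:chol}
Let $0\le m\le d$ and $(v,S)\in\mathcal{G}$. Suppose that $\rank S\le m$ and
that $\Delta_1(S),\ldots,\Delta_m(S)$ are nonzero. Then there is exactly one
triangular $d\times m$ matrix $X$ with $\varphi_m(X)=(v,S)$. Its entries lie in
any subfield of $\CC$ that contains the entries of $v$ and $S$.
\end{lemma}

The proof imitates that of the Cholesky factorization. Removing one segment at
a time is a familiar strategy for inverting signatures \cite{LX}, and Gaussian
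elimination is applied to signature tensors of order three in \cite{Sch}.

\begin{proof}
We use induction on $m$. If $m=0$ then $S=0$, hence $v=0$, and $X$ is the empty
matrix. Let $m\ge1$ and write $X=[\,y\ \,Y\,]$, where $y$ is the first column.
The first row of $Y$ is zero. By \eqref{eq:cores}, the equation
$\varphi_m(X)=(v,S)$ is equivalent to $\varphi_{m-1}(Y)=(v',S')$, where
\[
v'\,=\,v-y\qquad\text{and}\qquad S'\,=\,S-y\,\bigl(v-\tfrac12y\bigr)^T .
\]
Expanding shows that $S'+S'^T=v'v'^T$, whatever $y$ is.

The zero row of $Y$ forces the first entry of $v'$ and the first column of $S'$
to vanish. These conditions read $y_1=v_1$ and $Se_1=\frac12v_1y$. Since
$v_1^2=2\sigma_{11}\ne0$, they have the unique solution
\begin{equation}\label{eq:step}
y\,=\,\frac{2}{v_1}\,Se_1 .
\end{equation}
Fix this $y$. The identity $S'+S'^T=v'v'^T$ shows that the first row of $S'$
vanishes too. So $S'$ arises from $S$ by subtracting from each column the
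multiple of the first column that clears its top entry. In other words,
deleting the first row and column of $S'$ leaves the Schur complement of
$\sigma_{11}$ in $S$. This complement has rank $\rank S-1\le m-1$, and its
leading principal minors of sizes $k\le m-1$ are
$\Delta_{k+1}(S)/\sigma_{11}\ne0$. The induction hypothesis, applied in the
last $d-1$ coordinates, yields a unique $Y$. Only field operations were used.
\end{proof}

\begin{example}[$d=m=3$]
Let $(v,S)=(\one,B_3)$. Three applications of \eqref{eq:step} give
\[
B_3\,=\,HA_3H^T\qquad\text{with}\qquad
H\,=\,\begin{pmatrix}1&0&0\\ 2/3&1/3&0\\ 1/2&2/5&1/10\end{pmatrix}.
\]
The columns of $H$ are the steps of a polygonal path that has the same
signature matrix as the twisted cubic $(t,t^2,t^3)$.\hfill$\diamondsuit$
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main} (a)]
The leading principal submatrices of $B_m$ are $B_1,\ldots,B_m$. Up to scaling
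its columns, $B_k$ is the Gram matrix of $1,t,\ldots,t^{k-1}$ for the inner
product $\int_0^1f(t)g(t)\,t\,{\rm d}t$. So each $B_k$ is invertible.
Lemma \ref{lem:chol}, applied to $(\one,B_m)$ in dimension $m$, gives
$B_m=HA_mH^T$ for some $H\in\QQ^{m\times m}$, which is necessarily invertible.
Now $XB_mX^T=(XH)A_m(XH)^T$, and $X\mapsto XH$ is a bijection of
$\RR^{d\times m}$.
\end{proof}

\section{Pfaffians and Highest Weights}\label{sec:pfaffians}

Let $R=\CC[v,Q]$ be the coordinate ring of $\mathcal{G}$. In this section we
find all polynomials in $R$ that vanish on the image of $\varphi_m$.

\subsection{A Product in the Exterior Algebra}

To a point $(v,S)\in\mathcal{G}$ we attach two elements of the exterior algebra
of $\CC^d$:
\[
\omega\,=\,\sum_{i,j}\sigma_{ij}\,e_i\wedge e_j\,=\,2\sum_{i<j}q_{ij}\,e_i\wedge e_j
\qquad\text{and}\qquad F\,=\,(1+v)\wedge\exp(\omega).
\]
The graded components of $F$ are $F_{2r}=\omega^r/r!$ and
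$F_{2r+1}=v\wedge F_{2r}$. Their coefficients are polynomials in $R$. By the
usual definition of the pfaffian, and up to the factor $2^r$, the coefficients
of $F_{2r}$ are the $2r$-pfaffians of $Q$. Hence, up to the same factor, those
of $F_{2r+1}$ are the entries of $v^TC_{2r}(Q)$.

\begin{lemma}\label{lem:product}
At the point $\varphi_m(X)$ we have
$\,F=(1+X_1)\wedge(1+X_2)\wedge\cdots\wedge(1+X_m)$.
\end{lemma}

This identity is known. It is the minor summation formula for pfaffians
\cite{Oka}, a discrete form of de Bruijn's formula \cite{dB}. For its role in
the study of signatures see \cite{CDS,DR}.

\begin{proof}
For $m=0$ both sides equal $1$. By \eqref{eq:cores}, appending a step $y$
replaces $v$ by $v+y$ and $\omega$ by $\omega+v\wedge y$. Elements of even
degree are central and $(v\wedge y)^2=0$. So $F$ is replaced by
\[
\exp(\omega)\wedge(1+v+y)\wedge(1+v\wedge y)
\,=\,\exp(\omega)\wedge(1+v)\wedge(1+y)\,=\,F\wedge(1+y).\qedhere
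\]
\end{proof}

For $1\le k\le d$, let $f_k\in R$ be the coefficient of
$e_1\wedge\cdots\wedge e_k$ in $F$. If $X$ is triangular then only its first
$k$ columns involve $e_1,\ldots,e_k$. Lemma \ref{lem:product} therefore gives
\begin{equation}\label{eq:fk}
f_k(\varphi_m(X))\,=\,x_{11}x_{22}\cdots x_{kk}
\qquad\text{for triangular $X$ and $k\le\min(m,d)$.}
\end{equation}

\subsection{The Vanishing Ideal}

Let $J_m\subset R$ be the ideal generated by the coefficients of all $F_k$ with
$k>m$.

\begin{proposition}\label{prop:ideal}
A polynomial in $R$ vanishes on the image of $\varphi_m$ if and only if it lies
in $J_m$.
\end{proposition}

We use the following standard fact \cite[\S 8.2]{Ful}. Every finite-dimensional
polynomial representation of ${\rm GL}(d,\CC)$ is a direct sum of irreducible
ones, and each of these contains a \emph{highest weight vector}. This is a
vector $f\ne0$ such that, for some integers
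$\lambda_1\ge\cdots\ge\lambda_d\ge0$,
\begin{equation}\label{eq:hw}
b\cdot f\,=\,b_{11}^{\lambda_1}\cdots b_{dd}^{\lambda_d}\,f
\qquad\text{for all upper triangular }b\in{\rm GL}(d,\CC).
\end{equation}
Reading off such vectors from a dense orbit of the triangular group is the
classical method for multiplicity-free actions \cite{Howe}. Invariant ideals of
pfaffians were studied through representation theory in \cite{AD}. In our
situation the dense orbit is supplied by Lemma \ref{lem:chol}.

\begin{proof}
Let $N_m$ be the ideal of polynomials that vanish on the image of $\varphi_m$.
Lemma \ref{lem:product} shows that $J_m\subseteq N_m$.

The group ${\rm GL}(d,\CC)$ acts on $\mathcal{G}$ by $g(v,S)=(gv,gSg^T)$, and
on $R$ by $(g\cdot f)(v,S)=f(g^Tv,g^TSg)$. The ideal $N_m$ is stable because
$g\,\varphi_m(X)=\varphi_m(gX)$. The ideal $J_m$ is stable because
$F_k(g(v,S))=(\wedge^kg)\,F_k(v,S)$. The elements of $N_m$ of any bounded
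degree form a finite-dimensional polynomial representation, so $N_m$ is a sum
of irreducible representations. Each of these lies in $J_m$ as soon as one of
its nonzero vectors does. It thus suffices to show that every highest weight
vector $f\in N_m$ lies in $J_m$.

Let $I$ be the $d\times d$ identity matrix and put $c=f(\varphi_d(I))$. For
every invertible triangular $d\times d$ matrix $X$, equation \eqref{eq:hw} with
$b=X^T$ gives
\[
f(\varphi_d(X))\,=\,(X^T\cdot f)(\varphi_d(I))
\,=\,c\,x_{11}^{\lambda_1}\cdots x_{dd}^{\lambda_d}.
\]
By Lemma \ref{lem:chol} and \eqref{eq:minors}, these points $\varphi_d(X)$ fill
the dense open subset of $\mathcal{G}$ where $\Delta_1\cdots\Delta_d\ne0$.
Comparing with \eqref{eq:fk}, we obtain the identity
\[
f\,=\,c\,f_1^{\lambda_1-\lambda_2}f_2^{\lambda_2-\lambda_3}\cdots f_d^{\lambda_d}
\qquad\text{in }R .
\]
In particular $c\ne0$. Now let $E$ be the $d\times m$ matrix with ones on the
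diagonal and zeros elsewhere. At $\varphi_m(E)$ the polynomial $f$ vanishes,
while $f_k=1$ for all $k\le\min(m,d)$, by \eqref{eq:fk}. Hence $f$ is divisible
by some $f_k$ with $k>m$. That factor lies in $J_m$.
\end{proof}

\section{Equations, Ranks and Dimension}\label{sec:proof}

We finish by forgetting the endpoint $v$. The projection $(v,S)\mapsto S$
corresponds to the ring map
\[
\pi:\CC[P,Q]\to R,\qquad p_{ij}\mapsto\tfrac12v_iv_j,\quad q_{ij}\mapsto q_{ij}.
\]
Its image is the subring $R^{\rm ev}$ of polynomials that are even in $v$. Its
kernel is generated by the $2$-minors of $P$. Indeed, these minors lie in the
kernel, and modulo them any two indices in a monomial in the $p_{ij}$ can be
exchanged. So two monomials with the same image under $\pi$ are congruent
modulo the minors.

\begin{proof}[Proof of Theorem \ref{thm:main} (b), (c) and (d)]
Real matrices are Zariski dense in $\CC^{d\times m}$. Hence the ideal of
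$\mathcal{M}_{d,m}$ in $\CC[P,Q]$ is the kernel of the substitution
$S\mapsto XA_mX^T$ into the domain $\CC[X]$. So it is prime, and
$\mathcal{M}_{d,m}$ is irreducible. By Proposition \ref{prop:ideal}, this ideal
equals $\pi^{-1}(J_m)$.

\smallskip
(b) Since $F_{k+2}$ is a scalar multiple of $F_k\wedge\omega$, the coefficients
of $F_{m+1}$ and $F_{m+2}$ generate $J_m$. For odd $m$ we may omit
$F_{m+2}=v\wedge F_{m+1}$. Thus $J_m$ is generated by the $(m+1)$-pfaffians if
$m$ is odd, and by the $(m+2)$-pfaffians and the entries of $v^TC_m(Q)$ if $m$
is even.

Each of these generators has degree $0$ or $1$ in $v$. Write an element of
$J_m\cap R^{\rm ev}$ as a combination of them, and take the part that is even
in $v$. This shows that the ideal $J_m\cap R^{\rm ev}$ of $R^{\rm ev}$ is
generated by the pfaffians above and, for even $m$, the entries of
$vv^TC_m(Q)=2\pi(P\cdot C_m(Q))$. Adding the kernel of $\pi$, we obtain the
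asserted generators for $\pi^{-1}(J_m)$. They have rational coefficients, so
they also generate the prime ideal $M_{d,m}=\pi^{-1}(J_m)\cap\QQ[P,Q]$.

\smallskip
(c) If $S=XA_mX^T$ then $P$ has rank at most $1$, and the columns of $P$ and
$Q$ lie in the column span of $X$. So the rank conditions hold on
$\mathcal{M}_{d,m}$. Conversely, suppose that a complex matrix $S$ satisfies
them, and write $P=\frac12vv^T$. The column span $W$ of $[\,P\ Q\,]$ contains
$v$. Since $Q$ is skew-symmetric, we also have $\omega\in\wedge^2W$. Hence
$F_k\in\wedge^kW=0$ for all $k>m$. So $(v,S)$ is a zero of $J_m$, and $S$ is a
zero of $\pi^{-1}(J_m)$. The chain follows because the second rank condition
weakens as $m$ grows and is vacuous for $m\ge d$.

\smallskip
(d) Let $\mathcal{T}$ be the set of triangular complex $d\times m$ matrices
with nonzero diagonal entries. It has dimension $md-\binom m2$. Let
$\mathcal{O}$ be the open subset of the affine cone over $\mathcal{M}_{d,m}$
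where $\Delta_1\cdots\Delta_m\ne0$. By \eqref{eq:minors}, the map
$X\mapsto XA_mX^T$ sends $\mathcal{T}$ into $\mathcal{O}$. Thus $\mathcal{O}$
is nonempty, and hence dense in that irreducible cone. Each $S\in\mathcal{O}$
has rank at most $m$, and there are exactly two vectors $\pm v$ with
$S+S^T=vv^T$. By Lemma \ref{lem:chol} and \eqref{eq:minors}, $S$ has exactly
two preimages in $\mathcal{T}$. We conclude that
$\dim\mathcal{M}_{d,m}=\dim\mathcal{O}-1=md-\binom m2-1$.
\end{proof}

\begin{example}[$d=3,\,m=2$]
Here $f_1=v_1$, $f_2=2q_{12}$ and $f_3=2(v_1q_{23}-v_2q_{13}+v_3q_{12})$. The
ideal $J_2$ is generated by $f_3$, which is odd in $v$. Its even part is
generated by $v_1f_3$, $v_2f_3$ and $v_3f_3$. These lift to the three quadrics
$p_{i1}q_{23}-p_{i2}q_{13}+p_{i3}q_{12}$. Together with the six $2$-minors of
$P$, they are the nine generators of $M_{3,2}$ found in \cite{AFS}.
\hfill$\diamondsuit$
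\end{example}

\begin{remark}
For even $m$, the generators of $J_m$ are, up to scalars, the
$(m+2)$-pfaffians of the bordered skew-symmetric matrix
$\left(\begin{smallmatrix}0&v^T\\-v&Q\end{smallmatrix}\right)$. The circuit
matrix appears when these are expanded along the border. The primality of $J_m$
is thus an instance of the classical theorem on pfaffian ideals \cite{DP}. We
did not use that theorem: in characteristic zero it is recovered by
Proposition \ref{prop:ideal}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} S.~Abeasis and A.~Del Fra, Young diagrams and ideals of Pfaffians,
\emph{Adv. Math.} \textbf{35} (1980), 158--178.

\bibitem{AFS} C.~Am\'endola, P.~Friz and B.~Sturmfels, Varieties of signature
tensors, \emph{Forum Math. Sigma} \textbf{7} (2019), e10; arXiv:1804.08325.

\bibitem{ALS} C.~Am\'endola, F.~Lotter and L.~Schmitz, Signature varieties of
splines, arXiv:2602.13011.

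\bibitem{AS} C.~Am\'endola and L.~Schmitz, Learning barycenters from signature
matrices, arXiv:2509.07815.

\bibitem{dB} N.~G.~de Bruijn, On some multiple integrals involving
determinants, \emph{J. Indian Math. Soc.} \textbf{19} (1955), 133--151.

\bibitem{Chen} K.-T.~Chen, Iterated integrals and exponential homomorphisms,
\emph{Proc. London Math. Soc.} (3) \textbf{4} (1954), 502--512.

\bibitem{CDS} L.~Colmenarejo, J.~Diehl and M.-S.~Sorea, A quadratic identity in
the shuffle algebra and an alternative proof for de Bruijn's formula,
arXiv:2003.01574.

\bibitem{DP} C.~De Concini and C.~Procesi, A characteristic free approach to
invariant theory, \emph{Adv. Math.} \textbf{21} (1976), 330--354.

\bibitem{DR} J.~Diehl and J.~Reizenstein, Invariants of multidimensional time
series based on their iterated-integral signature, \emph{Acta Appl. Math.}
\textbf{164} (2019), 83--122.

\bibitem{Ful} W.~Fulton, \emph{Young Tableaux}, London Math. Soc. Student Texts
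35, Cambridge University Press, 1997.

\bibitem{HS} R.~A.~Horn and V.~V.~Sergeichuk, Canonical forms for complex
matrix congruence and $*$congruence, \emph{Linear Algebra Appl.} \textbf{416}
(2006), 1010--1032.

\bibitem{Howe} R.~Howe, Perspectives on invariant theory: Schur duality,
multiplicity-free actions and beyond, in \emph{The Schur Lectures (1992)},
Israel Math. Conf. Proc. 8, 1995, 1--182.

\bibitem{LP} F.~Lotter and R.~Prei{\ss}, Piecewise symmetric tensors,
arXiv:2607.04712.

\bibitem{LS} F.~Lotter and L.~Schmitz, Signature matrices of membranes,
arXiv:2409.11996.

\bibitem{LX} T.~Lyons and W.~Xu, Hyperbolic development and inversion of
signature, arXiv:1507.00286.

\bibitem{Oka} S.~Okada, On the generating functions for certain classes of
plane partitions, \emph{J. Combin. Theory Ser. A} \textbf{51} (1989), 1--23.

\bibitem{Sch} L.~Schmitz, An efficient algorithm for path recovery from
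signature tensors, arXiv:2512.14218.

\end{thebibliography}

\end{document}
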